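\documentclass[draftcls,onecolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[4]

\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{proposition}{\textbf{Proposition}}
\newtheorem{definition}{\textbf{Definition}}
\newtheorem{remark}{\textbf{Remark}}
\newcommand{\mc}{\mathcal}
\newcommand{\mkv}{\leftrightarrow}

\begin{document}
\title{Rate-Distortion Region of a Gray-Wyner Model with Side Information: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Benammar and Zaidi's characterization of the rate-distortion region of the Gray-Wyner model with side information and degraded reconstruction sets. In this model, two receivers with arbitrarily correlated side information recover a source $S_2^n$ losslessly, and one of them also recovers a source $S_1^n$ within a prescribed distortion. In the converse, a single telescoping identity does all of the single-letterization. In the direct part, the encoder runs rejection sampling twice and sends low-order binary digits of the two stopping times. The three inequalities of the region are obtained by counting the digits that each receiver gets. No typical sets, covering or packing lemmas, random binning or Fourier-Motzkin elimination are needed.
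\end{abstract}

\section{Introduction}

In the network of Gray and Wyner~\cite{GW74}, an encoder describes a memoryless source pair $(S_1^n,S_2^n)$ to two receivers. It has a common link of rate $R_0$ to both, and a private link of rate $R_j$ to Receiver $j$, $j=1,2$. If Receiver $j$ also observes side information $Y_j^n$, the problem contains that of Heegard and Berger~\cite{HB85}, and most conclusive results assume that one side information sequence is better than the other.

Benammar and Zaidi~\cite{BZ17} showed that this assumption can be dropped when the demands of the receivers are nested. In their model, both receivers want $S_2^n$ losslessly, and Receiver $1$ also wants $S_1^n$ within distortion $D_1$. They determined the rate-distortion region for every joint distribution of the sources and the side information. This paper gives a simpler proof of their theorem, in the same generality.

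\subsection{Main Contributions}

The direct part of~\cite{BZ17} uses a superposition codebook, five random partitions, and covering and packing lemmas. It ends with a Fourier-Motzkin elimination of eleven auxiliary rates. We instead represent each description by one integer, the stopping time of a rejection sampler. A union bound shows that any receiver can recover the description from enough low-order digits of this integer, where the number needed depends on its side information. Both receivers can therefore read the same sequence of digits, and the rate allocation amounts to cutting one binary string in two.

The converse of~\cite{BZ17} single-letterizes three terms by separate arguments, with two Csisz\'ar-K\"orner sum identities and three derivations of multi-letter Markov chains. We let the auxiliary variables contain whole source letters, side information included. The three terms then become instances of one identity, and only the Markov chain in the statement of the theorem has to be checked.

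Besides the basic properties of entropy, we use only Fano's inequality, the weak law of large numbers and Carath\'eodory's theorem. The last serves to show that the single-letter region is closed, a step that is left implicit in~\cite{BZ17}.

\subsection{Related Work}

The only earlier proof of the theorem known to us is that of~\cite{BZ17}; our comparisons and theorem numbers refer to its arXiv version. The case $R_1=R_2=0$ was solved in~\cite{BZ15}. The coding scheme of~\cite{BZ17} follows Shayevitz and Wigger~\cite[Theorem 2]{SW13}, who build on the double binning of Tian and Diggavi~\cite{TD08}. One can also deduce the direct part from the inner bound of~\cite{SW13}, but the proof of that bound involves the same machinery.

The identity in our converse is a form of the Csisz\'ar-K\"orner identity~\cite{CK78}. The telescoping view of such identities was presented by Kramer~\cite{K11}. Timo, Oechtering and Wigger~\cite[Lemma 1]{TOW12} used it in a Heegard-Berger problem to compare two side information sequences. We use it also to compare each side information sequence with the whole source. Our auxiliary variable $U_0$ is that of~\cite{BZ17}, while our $U_1$ is larger.

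Sampling from a shared random list, with a receiver that searches the list using its own distribution and hash values sent by the encoder, is the method of Braverman and Rao~\cite{BR11}, whose protocol is interactive. Related one-way schemes for the Wyner-Ziv problem were given by Li and Anantharam~\cite{LA18}, by Phan, Khisti and Louizos~\cite{PKL24}, and by Phan and Khisti~\cite{PK25}. In~\cite{PKL24} the error bound is proved for random labels, and the low-order bits of the selected index are reported to work equally well in experiments. Proposition~\ref{prop-sampling} below is an elementary result of this family, in which the low-order bits are analyzed directly. Our contribution is to put these tools in a form that makes the rest of the original argument unnecessary.

\subsection{Outline and Notation}

Section~\ref{sec-setup} defines the model and Section~\ref{sec-main} states the theorem. Section~\ref{sec-HB} records two special cases. The complete proof is in Section~\ref{sec-proof}.

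All alphabets are finite, $|\mc A|$ is the size of $\mc A$, and logarithms are binary. We write $[i:j]=\{i,\dots,j\}$, $A_i^j=(A_i,\dots,A_j)$ and $A^j=A_1^j$, with empty ranges omitted. For indexed variables, $Y_{1,i}^j=(Y_{1,i},\dots,Y_{1,j})$ and $Y_1^j=Y_{1,1}^j$. A Markov chain is written $U\mkv A\mkv B$. The $n$-fold product of a conditional p.m.f.\ $P_{U|A}$ is $P^n_{U|A}$; conditional p.m.f.s given null events are chosen arbitrarily. The \emph{digits} of an integer $T$ are its binary digits, least significant first and continued by zeros. Thus the first $k$ digits specify $T \bmod 2^k$.

\section{Problem Setup and Formal Definitions}\label{sec-setup}

Fix a p.m.f.\ $P_{S_1S_2Y_1Y_2}$ and a distortion measure $d_1:\mc S_1\times\hat{\mc S}_1\to\mathbb R_+$. We abbreviate
\begin{equation}
X\triangleq(S_1,S_2),\qquad Z\triangleq(X,Y_1,Y_2),
\end{equation}
and let $Z_1,\dots,Z_n$ be independent copies of $Z$.

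\begin{definition}
A code of length $n$ has three encoding functions and two decoding functions. The encoder sends $W_j=f_j(X^n)\in[1:M_{j,n}]$ for $j=0,1,2$, and the receivers output
\begin{equation}
(\hat S_{2,1}^n,\hat S_1^n)=g_1(W_0,W_1,Y_1^n),\qquad \hat S_{2,2}^n=g_2(W_0,W_2,Y_2^n).
\end{equation}
The error probability $P_e^{(n)}$ is the probability that $\hat S_{2,1}^n$ or $\hat S_{2,2}^n$ differs from $S_2^n$. The distortion is the expectation of $d_1^{(n)}\triangleq\frac1n\sum_{i=1}^n d_1(S_{1,i},\hat S_{1,i})$. \qed
\end{definition}

\begin{definition}\label{def-region}
The rate-distortion region $\mc{RD}$ consists of the nonnegative quadruples $(R_0,R_1,R_2,D_1)$ for which some sequence of codes satisfies
\begin{equation}
P_e^{(n)}\to0,\qquad \limsup_{n\to\infty}\mathbb E\,d_1^{(n)}\le D_1,\qquad \limsup_{n\to\infty}\frac1n\log M_{j,n}\le R_j
\end{equation}
for $j=0,1,2$. \qed
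\end{definition}

\section{Gray-Wyner Model with Side Information and Degraded Reconstruction Sets}\label{sec-main}

\begin{theorem}[Benammar and Zaidi {\cite[Theorem 1]{BZ17}}]\label{th-main}
The region $\mc{RD}$ equals the set $\mc R^\star$ of nonnegative quadruples $(R_0,R_1,R_2,D_1)$ such that
\begin{subequations}\label{eq-region}
\begin{align}
R_0+R_1&\ge H(S_2|Y_1)+I(U_0U_1;S_1|S_2Y_1),\\
R_0+R_2&\ge H(S_2|Y_2)+I(U_0;S_1|S_2Y_2),\\
R_0+R_1+R_2&\ge H(S_2|Y_2)+I(U_0;S_1|S_2Y_2)+I(U_1;S_1|U_0S_2Y_1)
\end{align}
\end{subequations}
for some pair $(U_0,U_1)$ with the following properties:

1) $(U_0,U_1)\mkv(S_1,S_2)\mkv(Y_1,Y_2)$;

2) $\mathbb E\,d_1\bigl(S_1,\phi(Y_1,U_0,U_1,S_2)\bigr)\le D_1$ for some function $\phi$.
\end{theorem}

\noindent\textbf{Proof:} See Section~\ref{sec-proof}.

It is convenient to call $V\triangleq(U_0,S_2)$ the common description, and to set
\begin{equation}
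\alpha_1\triangleq I(V;X|Y_1),\qquad \alpha_2\triangleq I(V;X|Y_2),\qquad \beta\triangleq I(U_1;X|VY_1).
\end{equation}
By the chain rule, $\alpha_j=H(S_2|Y_j)+I(U_0;S_1|S_2Y_j)$ and $\beta=I(U_1;S_1|U_0S_2Y_1)$. Hence \eqref{eq-region} reads
\begin{equation}\label{eq-short}
R_0+R_1\ge\alpha_1+\beta,\qquad R_0+R_2\ge\alpha_2,\qquad R_0+R_1+R_2\ge\alpha_2+\beta.
\end{equation}

\noindent\textbf{Outline of Proof of Achievability:} The encoder samples $V^n$ and $U_1^n$, and represents them by integers $T_0$ and $T_1$. Receiver $j$ needs about $n\alpha_j$ digits of $T_0$, and Receiver $1$ also needs about $n\beta$ digits of $T_1$. The digits of $T_1$ go on the private link of Receiver $1$, and overflow onto the common link if they do not fit. All remaining space is filled with digits of $T_0$. The first inequality of \eqref{eq-short} says that Receiver $1$ gets enough of these. The second says the same of Receiver $2$ when there is no overflow, and the third when there is. \qed

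\begin{remark}
In~\cite{BZ17} the three rate constraints of Definition~\ref{def-region} are written with $\liminf$. These limits must be taken along a common sequence of block lengths. Otherwise one could reach zero rates by using only the common link for even $n$ and only the private links for odd $n$. Our proof covers this version of the definition too, since the converse needs only a subsequence of codes and the direct part gives codes for all large $n$. \qed
\end{remark}

\section{The Heegard-Berger Problems with Successive Refinement and Scalable Coding}\label{sec-HB}

The two other regions found in~\cite{BZ17} follow by removing one private link. In both, $(U_0,U_1)$ ranges over the pairs with properties 1) and 2).

For successive refinement, $R_2=0$ and \eqref{eq-short} becomes
\begin{equation}
R_0\ge\alpha_2,\qquad R_0+R_1\ge\max\{\alpha_1,\alpha_2\}+\beta,
\end{equation}
which is \cite[Theorem 2]{BZ17}. Here Receiver $2$ decodes from the digits of $T_0$ on the common link alone.

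For scalable coding, $R_1=0$ and \eqref{eq-short} becomes
\begin{equation}
R_0\ge\alpha_1+\beta,\qquad R_0+R_2\ge\alpha_2+\beta,
\end{equation}
which is \cite[Theorem 3]{BZ17}. Here the digits of $T_1$ all overflow onto the common link, and the private link of Receiver $2$ supplies further digits of $T_0$.

\section{Proof of Theorem~\ref{th-main}}\label{sec-proof}

\subsection{Proof of Converse Part}

Let $Q$ be uniform on $[1:n]$ and independent of $Z^n$. The following identity comes from replacing one observed sequence by another, one letter at a time.

\begin{proposition}\label{prop-exchange}
Let $M$ be a function of $Z^n$, and let $A_i=a(Z_i)$ and $B_i=b(Z_i)$ for two functions $a$ and $b$. With $G\triangleq(M,Q,A^{Q-1},B_{Q+1}^n)$,
\begin{equation}\label{eq-exchange}
H(M|A^n)-H(M|B^n)=n\bigl[I(G;Z_Q|A_Q)-I(G;Z_Q|B_Q)\bigr].
\end{equation}
\end{proposition}

\noindent\textbf{Proof:} Let $h_i\triangleq H(M|A^iB_{i+1}^n)$, so that the left side of \eqref{eq-exchange} is $h_n-h_0$. Since the source is i.i.d., $C\triangleq(Q,A^{Q-1},B_{Q+1}^n)$ is independent of $Z_Q$. The chain rule then gives
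\begin{equation}
H(G|A_Q)=H(C)+\frac1n\sum_{i=1}^n h_i,\qquad H(G|B_Q)=H(C)+\frac1n\sum_{i=1}^n h_{i-1}.
\end{equation}
These entropies differ by $(h_n-h_0)/n$. Subtracting $H(G|Z_Q)$ from each gives the two mutual informations in \eqref{eq-exchange}. \qed

Let $(R_0,R_1,R_2,D_1)\in\mc{RD}$ and $\epsilon>0$. By Fano's inequality, some code has $H(S_2^n|W_0W_jY_j^n)\le n\epsilon$ for $j=1,2$, together with rates at most $R_j+\epsilon$ and distortion at most $D_1+\epsilon$. Put
\begin{equation}
J\triangleq(W_0,S_2^n),\qquad K\triangleq(J,W_1),\qquad R_j'\triangleq R_j+2\epsilon.
\end{equation}
Then
\begin{subequations}\label{eq-multi}
\begin{align}
n(R_0'+R_1')&\ge H(W_0W_1)+H(S_2^n|W_0W_1Y_1^n)\ge H(K|Y_1^n),\label{eq-m1}\\
n(R_0'+R_2')&\ge H(W_0W_2)+H(S_2^n|W_0W_2Y_2^n)\ge H(J|Y_2^n),\label{eq-m2}\\
nR_1'&\ge H(W_1|JY_1^n)=H(K|Y_1^n)-H(J|Y_1^n).\label{eq-m3}
\end{align}
\end{subequations}

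From now on, take $Z_Q$ as the generic letter $Z=(X,Y_1,Y_2)$. We use Proposition~\ref{prop-exchange} with three choices of $(M,A,B)$, and name the resulting variables $G$ as follows:
\begin{subequations}
\begin{align}
(K,Z,Y_1):&\qquad U_1\triangleq(K,Q,Z^{Q-1},Y_{1,Q+1}^n),\\
(J,Y_2,Z):&\qquad \tilde U_0\triangleq(J,Q,Y_2^{Q-1},Z_{Q+1}^n),\\
(J,Y_2,Y_1):&\qquad U_0\triangleq(J,Q,Y_2^{Q-1},Y_{1,Q+1}^n).
\end{align}
\end{subequations}
The pair $(U_0,U_1)$ is a function of $X_Q$ and of $(Q,(Z_i)_{i\ne Q})$, and the latter is independent of $Z_Q$. This gives property 1). The pair $(U_1,Y_{1,Q})$ determines $(Q,W_0,W_1,Y_1^n)$, and therefore $\hat S_{1,Q}$. This gives property 2) at level $D_1+\epsilon$.

As $H(J|Z^n)=H(K|Z^n)=0$, the three instances of \eqref{eq-exchange} are
\begin{subequations}\label{eq-single}
\begin{align}
H(K|Y_1^n)&=nI(U_1;Z|Y_1)\overset{(a)}{=}n(\alpha_1+\beta),\label{eq-s1}\\
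H(J|Y_2^n)&=nI(\tilde U_0;Z|Y_2)\overset{(a)}{\ge}n\alpha_2,\label{eq-s2}\\
H(J|Y_2^n)-H(J|Y_1^n)&=n\bigl[I(U_0;Z|Y_2)-I(U_0;Z|Y_1)\bigr]\overset{(a)}{=}n(\alpha_2-\alpha_1).\label{eq-s3}
\end{align}
\end{subequations}
The steps $(a)$ hold because each of $U_1$ and $\tilde U_0$ determines $U_0$, which in turn determines $V=(U_0,S_{2,Q})$, and because property 1) allows $Z$ to be replaced by $X$.

Now \eqref{eq-m1} and \eqref{eq-s1} give $R_0'+R_1'\ge\alpha_1+\beta$, while \eqref{eq-m2} and \eqref{eq-s2} give $R_0'+R_2'\ge\alpha_2$. Adding \eqref{eq-m2} to \eqref{eq-m3}, and using \eqref{eq-s1} and \eqref{eq-s3}, gives
\begin{equation}
R_0'+R_1'+R_2'\ge(\alpha_1+\beta)+(\alpha_2-\alpha_1)=\alpha_2+\beta.
\end{equation}
Thus $(R_0',R_1',R_2',D_1+\epsilon)\in\mc R^\star$. The converse follows by letting $\epsilon\to0$, which is justified by the usual cardinality argument (cf.~\cite[Appendix C]{GK11}).

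\begin{proposition}\label{prop-closed}
In the definition of $\mc R^\star$, one may take $|\mc U_0|\le|\mc X|+4$ and $|\mc U_1|\le|\mc X|+2$. Consequently, $\mc R^\star$ is closed.
\end{proposition}

\noindent\textbf{Proof:} By Carath\'eodory's theorem, a convex combination of points of $\mathbb R^m$ is a convex combination of at most $m+1$ of them. Write the joint p.m.f.\ as $P_{U_0}P_{U_1|U_0}P_{X|U_0U_1}P_{Y_1Y_2|X}$. We change only the first two factors, which keeps property 1). It suffices to preserve $P_X$ and the four numbers
\begin{equation}
H(X|VY_1),\quad H(X|VY_2),\quad H(X|VU_1Y_1),\quad \mathbb E\,d_1\bigl(S_1,\phi(Y_1,U_0,U_1,S_2)\bigr).
\end{equation}
Conditionally on $U_0=u_0$, the p.m.f.\ of $X$ and the last two numbers are averages over $u_1$, with $|\mc X|+1$ free coordinates in all. They can thus be preserved using $|\mc X|+2$ values of $u_1$. The first two numbers depend only on $P_{U_0X}$ and do not change. Relabel the retained values by $[1:|\mc X|+2]$ separately for each $u_0$, and adjust $\phi$ accordingly. Next, $P_X$ and all four numbers are averages over $u_0$, so $|\mc X|+4$ values of $u_0$ suffice.

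With the alphabets fixed, $(P_{U_0U_1|X},\phi)$ ranges over a compact set, on which $\alpha_1$, $\alpha_2$, $\beta$ and the distortion are continuous. Hence $\mc R^\star$ is closed. \qed

\subsection{Proof of Direct Part}

We first show how to convey one description to one receiver. The integer $T$ below depends neither on the side information $B$ nor on the number $k$ of digits, so the same $T$ can serve several receivers.

\begin{proposition}\label{prop-sampling}
Let $U\mkv A\mkv B$, and let $(A^n,B^n)$ be i.i.d.\ according to $P_{AB}$. Independently, draw a list $\mc L=(u^n(t),\theta(t))_{t\ge1}$ of i.i.d.\ entries, uniform on $\mc U^n\times[0,1]$. Call entry $t$ \emph{accepted} if
\begin{equation}
\theta(t)\le P^n_{U|A}(u^n(t)|A^n).
\end{equation}
Let $T$ be the index of the first accepted entry, and let $U^n\triangleq u^n(T)$. Then:

i) $T$ is almost surely finite, and $U^n$ has p.m.f.\ $P^n_{U|A}(\cdot|A^n)$ given $(A^n,B^n)$;

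ii) if the integers $k=k(n)$ satisfy $\lim k/n>I(U;A|B)$, then $U^n$ can be recovered from $\mc L$, $B^n$ and the first $k$ digits of $T$, with error probability tending to $0$.
\end{proposition}

\noindent\textbf{Proof:} Let $p\triangleq|\mc U|^{-n}$. Given $(A^n,B^n)$, the entries are independent, and each is accepted with value $u^n$ with probability $p\,P^n_{U|A}(u^n|A^n)$. So each is accepted with probability $p$, and i) follows.

For ii), choose $\rho$ with $I(U;A|B)<\rho<\lim k/n$. Call entry $t$ \emph{plausible} if
\begin{equation}
\theta(t)\le2^{n\rho}P^n_{U|B}(u^n(t)|B^n).
\end{equation}
Given $(A^n,B^n)$, each entry is plausible with probability at most $2^{n\rho}p$. The decoder outputs $u^n(t)$ for the first plausible $t$ with $t\equiv T\pmod{2^k}$, or a fixed sequence if there is none. It can fail in only two ways.

First, entry $T$ may not be plausible. Since it is accepted, this requires
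\begin{equation}
\frac1n\sum_{i=1}^n\log\frac{P_{U|A}(U_i|A_i)}{P_{U|B}(U_i|B_i)}>\rho.
\end{equation}
By i), the summands are i.i.d.\ with mean $H(U|B)-H(U|A)=I(U;A|B)<\rho$. The probability of this event tends to $0$ by the law of large numbers.

Second, some $t<T$ with $t\equiv T\pmod{2^k}$ may be plausible. If $T=m+1$, at most $m2^{-k}$ indices $t<T$ lie in this residue class. For each of them, the event that $T=m+1$ and $t$ is plausible requires entry $t$ to be plausible, entry $m+1$ to be accepted, and the other $m-1$ earlier entries to be rejected. By independence given $(A^n,B^n)$ and the union bound, the second failure has probability at most
\begin{equation}
\sum_{m\ge1}m2^{-k}\cdot2^{n\rho}p\cdot p\,(1-p)^{m-1}=2^{n\rho-k},
\end{equation}
which also tends to $0$. \qed

Now let $(R_0,R_1,R_2,D_1)\in\mc R^\star$, with associated $(U_0,U_1)$ and $\phi$, and fix $\epsilon>0$.

\subsubsection*{Codebook Generation}
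Draw two independent lists as in Proposition~\ref{prop-sampling}, one on $\mc V^n\times[0,1]$ and one on $\mc U_1^n\times[0,1]$. All terminals know both lists.

\subsubsection*{Encoding}
The encoder runs the sampler on the first list with $(A,U)=(X,V)$, and obtains $T_0$ and $V^n$. It then runs the sampler on the second list with $(A,U)=((X,V),U_1)$, and obtains $T_1$ and $U_1^n$. By part i), applied twice with $B=(Y_1,Y_2)$, the triple $(Z^n,V^n,U_1^n)$ is i.i.d.\ according to $P_{ZVU_1}$.

Link $j$ carries $N_j\triangleq\lfloor n(R_j+\epsilon)\rfloor$ bits. Let $\ell\triangleq\lfloor n(\beta+\epsilon)\rfloor$ and $k_1\triangleq N_0+N_1-\ell$; by \eqref{eq-short}, $k_1>0$ for large $n$. The encoder forms the string
\begin{equation}
\bigl(\text{first $k_1$ digits of }T_0,\ \ \text{first $\ell$ digits of }T_1\bigr).
\end{equation}
It sends the first $N_0$ bits as $W_0$ and the remaining $N_1$ bits as $W_1$. Thus $W_0$ contains the first $\min\{N_0,k_1\}$ digits of $T_0$. The next $N_2$ digits of $T_0$ are sent as $W_2$.

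\subsubsection*{Decoding}
Receiver $1$ has the whole string. Receiver $2$ has the first $k_2\triangleq\min\{N_0,k_1\}+N_2$ digits of $T_0$. By \eqref{eq-short},
\begin{subequations}
\begin{align}
\lim k_1/n&=R_0+R_1-\beta+\epsilon>\alpha_1,\\
\lim k_2/n&=\min\{R_0+R_2,\ R_0+R_1+R_2-\beta\}+2\epsilon>\alpha_2.
\end{align}
\end{subequations}
By part ii) with $B=Y_j$, Receiver $j$ recovers $V^n$, and with it $S_2^n$, with probability tending to $1$. Since $\lim\ell/n>\beta$, part ii) with $B=(V,Y_1)$ also provides a decoder for $U_1^n$. Receiver $1$ runs this decoder with its estimate of $V^n$, and then applies $\phi$ letter by letter to obtain $\hat S_1^n$.

When all three decodings succeed, $d_1^{(n)}$ equals
\begin{equation}
\frac1n\sum_{i=1}^n d_1\bigl(S_{1,i},\phi(Y_{1,i},U_{0,i},U_{1,i},S_{2,i})\bigr),
\end{equation}
which is an average of i.i.d.\ terms with mean at most $D_1$. Hence the event that a decoding fails or that $d_1^{(n)}>D_1+\epsilon$ has probability $\delta_n\to0$.

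Fix a realization of the lists for which this event has conditional probability at most $\delta_n$, and for which both samplers stop on every input. Such a realization exists, since the second condition holds almost surely. The result is a deterministic code with rates at most $R_j+\epsilon$, error probability at most $\delta_n$, and distortion at most $D_1+\epsilon+\delta_n\max d_1$. Letting $\epsilon$ tend to $0$ slowly enough with $n$ shows that $(R_0,R_1,R_2,D_1)\in\mc{RD}$. Theorem~\ref{th-main} is proved. \qed

\end{document}
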